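\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Gaussian energy fluctuations in product states\\[4pt]
\large A short proof of the central limit theorem of Hartmann, Mahler and Hess}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a quantum chain with bounded nearest neighbour interactions, the energy of a product state with
extensive variance is asymptotically Gaussian. We prove this by writing down an annihilation operator
for the state. Three exact identities and one bound on a double commutator then give the theorem.
The same argument covers all interaction graphs of bounded degree and mixed product states.
\end{abstract}

The energy of an interacting chain is a sum of many local terms. Neighbouring terms need not commute,
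and they are correlated even in a product state. Hartmann, Mahler and Hess \cite{HMH} showed that the
total energy nevertheless obeys a central limit theorem, with no assumption of translation invariance.
The purpose of this note is to give a simpler proof of their theorem.

The original argument cuts the chain into long blocks, bounds the effect of the deleted bonds,
estimates the fourth moments of the blocks and appeals to Lyapunov's theorem. Keating, Linden and Wells
\cite{KLW} adapted it to the density of states. Another route, which for independent subsystems goes
back to Giri and von Waldenfels \cite{GvW}, is to control the moments or cumulants of all orders.
The shortest recent derivations, by Rai, Cirac and Alhambra \cite{RCA} and by Cramer et al.\
\cite[Theorem 1]{CBGAS}, are of this kind. They even give the optimal rate of convergence, but they
rest on the convergence of a cluster expansion, which is proved separately by Wild and Alhambra
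\cite{WA}.

The work closest to ours is the main theorem of \cite{CBGAS}, on states with decaying correlations.
It follows the method of Stein \cite{Stein} and Tikhomirov \cite{Tik}, in which one shows that the
characteristic function nearly solves $f'(r)=-rf(r)$. We borrow this strategy. We also borrow the
picture of collective fluctuations as harmonic oscillators, known from Holstein and Primakoff
\cite{HP} and, in the context of limit theorems, from Goderis and Vets \cite{GV}.

What is new here, as far as we know, is the way the differential equation is obtained. We multiply each
term of the Hamiltonian by the projector onto the product state in a slightly larger region. The sum of
these products is an annihilation operator whose canonical commutation relation holds \emph{exactly}
on the state, for a chain of any length. Only one error term is then left, and the triangle inequality
bounds it. No blocks, series expansions or moments beyond the second are needed, and the only limit
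theorem we use is L\'evy's continuity theorem.

\head{Notation:}
The chain has sites $1,\dots,n$, with Hilbert spaces $\mathscr H_\mu$ of finite or infinite dimension.
On their tensor product we are given a Hamiltonian and a product of unit vectors,
\begin{equation}
H=\sum_{\mu=1}^n\mathcal H_\mu ,\qquad \ket a=\ket{a_1}\otimes\dots\otimes\ket{a_n}.
\end{equation}
The self-adjoint operator $\mathcal H_\mu$ acts on the sites $\mu$ and $\mu+1$; it comprises the
energy of site $\mu$ and its coupling to the next site. Site labels outside $1,\dots,n$ are always
to be omitted. All these objects may depend on $n$.

Let $\overline E_a$ and $\sigma_a^2$ be the mean and the variance of $H$ in the state $\ket a$, and put
\begin{equation}
X_\mu=\mathcal H_\mu-\bra a\mathcal H_\mu\ket a ,\qquad
Z=\frac{H-\overline E_a}{\sigma_a}=\frac1{\sigma_a}\sum_{\mu=1}^nX_\mu .
\end{equation}
Thus $\bra aX_\mu\ket a=0$ and $\bra aZ^2\ket a=1$. The distribution of $Z$ is the spectral measure
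$\mathbb P_a(I)=\bra a\mathbf 1_I(Z)\ket a$. If $Z$ has an eigenbasis $\{\ket\varphi\}$, this is the
sum of $|\langle a\ket\varphi|^2$ over the eigenvectors with eigenvalue in $I$. Its characteristic
function is
\begin{equation}
f(r)=\bra ae^{irZ}\ket a ,\qquad r\in\mathbb R .
\end{equation}

For a set $S$ of sites, let $P_S$ act as $\ket{a_\mu}\bra{a_\mu}$ on each site $\mu\in S$ and as the
identity elsewhere. Since $\ket a$ is a product state,
\begin{equation}\label{proj}
P_S\,Y\ket a=\bra aY\ket a\,\ket a\qquad\text{whenever $Y$ acts only on $S$.}
\end{equation}

\head{Theorem:}
Suppose there are constants $C,C'>0$ such that, for all large $n$,
\begin{equation}\label{var}
\sigma_a^2\ge nC
\end{equation}
and
\begin{equation}\label{bdd}
\|\mathcal H_\mu\|\le C'\qquad(\mu=1,\dots,n).
\end{equation}
Then $\mathbb P_a$ converges weakly to the standard normal distribution. In particular, for all
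$z_1<z_2$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\mathbb P_a\big([z_1,z_2]\big)
=\frac1{\sqrt{2\pi}}\int_{z_1}^{z_2}e^{-z^2/2}\,dz .
\end{equation}

\head{Proof:}
Write $P_\mu=P_{\{\mu-1,\,\mu,\,\mu+1,\,\mu+2\}}$ and define
\begin{equation}
A=\frac1{\sigma_a}\sum_{\mu=1}^nP_\mu X_\mu .
\end{equation}

First, we show that $A$ behaves like an annihilation operator with vacuum $\ket a$:
\begin{equation}\label{three}
\bra aA=\bra aZ,\qquad A\ket a=0,\qquad AZ\ket a=\ket a .
\end{equation}
The first identity holds because $\bra aP_\mu=\bra a$, and the second by (\ref{proj}). For the third,
consider the vector $P_\mu X_\mu X_\nu\ket a$. If $|\mu-\nu|\le1$, it is a multiple of $\ket a$ by
(\ref{proj}). Otherwise $X_\nu$ commutes with both $X_\mu$ and $Q=P_{\{\mu,\mu+1\}}$. Since
$P_\mu=P_\mu Q$, (\ref{proj}) then gives
\[
P_\mu X_\mu X_\nu\ket a=P_\mu X_\nu\,QX_\mu\ket a=0 .
\]
Hence $AZ\ket a$ is a multiple of $\ket a$, and the factor is $\bra aAZ\ket a=\bra aZ^2\ket a=1$.

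Second, we bound a double commutator. Operators on disjoint sets of sites commute, so
$[[P_\mu X_\mu,X_\nu],X_\lambda]$ vanishes unless $|\nu-\mu|\le2$ and $|\lambda-\mu|\le3$. This leaves
at most $35n$ triples, and each contributes an operator of norm at most $4(2C')^3$. Therefore
\begin{equation}\label{eps}
\varepsilon:=\big\|[[A,Z],Z]\big\|\le\frac{140\,n\,(2C')^3}{\sigma_a^3},
\end{equation}
which tends to zero by (\ref{var}).

Finally, consider the vector $v(r)=e^{-irZ}Ae^{irZ}\ket a$. Each derivative in $r$ produces a
commutator with $Z$, so (\ref{three}) and (\ref{eps}) give
\[
v(0)=0,\qquad v'(0)=i[A,Z]\ket a=i\ket a,\qquad \|v''(r)\|\le\varepsilon .
\]
By Taylor's formula, $\|v(r)-ir\ket a\|\le\varepsilon r^2/2$. Apply the unit bra $i\bra ae^{irZ}$ to
this difference. As $i\bra aAe^{irZ}\ket a=i\bra aZe^{irZ}\ket a=f'(r)$, we obtain
\begin{equation}\label{ode}
|f'(r)+rf(r)|\le\tfrac12\,\varepsilon r^2 .
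\end{equation}
Now $(e^{r^2/2}f)'=e^{r^2/2}(f'+rf)$ and $f(0)=1$. Integrating, and using $s^2\le|r|s$, we find
\begin{equation}\label{cf}
\big|f(r)-e^{-r^2/2}\big|\le\frac\varepsilon2\int_0^{|r|}s^2e^{(s^2-r^2)/2}\,ds
\le\frac{\varepsilon\,|r|}2 .
\end{equation}
Thus $f(r)\to e^{-r^2/2}$ for every $r$. By L\'evy's continuity theorem \cite[Theorem 26.3]{Bill},
pointwise convergence of characteristic functions to that of a probability measure implies weak
convergence to that measure. The normal distribution has no atoms, so (\ref{limit}) follows.
\hfill$\square$

\head{Discussion and Generalisations:}
The proof is complete at this point, and nothing below is needed for it.

Condition (\ref{bdd}) is the assumption of \cite{HMH} that the $\mathcal H_\mu$ are uniformly bounded.
It is printed there as $\bra\chi\mathcal H_\mu\ket\chi\le C'$ for all unit vectors, without a modulus,
but the proof there uses the two-sided bound. An upper bound alone would not suffice. Take spins
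$\frac12$, all pointing up, and $\mathcal H_\mu=-2^\mu(1+s^x_\mu)\le0$, where $s^x$ is the Pauli
matrix. Then $\sigma_a^2\ge4^n$ and $\|Z\|\le2$, which rules out a Gaussian limit.

The saving over the usual Stein--Tikhomirov argument lies in the identity $AZ\ket a=\ket a$. In that
argument one has a second error term besides the Taylor remainder: one must show that
$\sigma_a^{-2}\sum_{|\mu-\nu|\le1}X_\mu X_\nu$ stays close to its mean. The projectors remove this
fluctuation altogether.

The chain geometry plays no essential role. Let $H=\sum_\mu\mathcal H_\mu$ be a finite sum of bounded
self-adjoint terms with $\sigma_a>0$, where $\mathcal H_\mu$ acts on a nonempty set $S_\mu$ of sites.
Call $\mu$ and $\nu$ adjacent if $S_\mu$ meets $S_\nu$, and suppose that each index is adjacent to at
most $D$ indices, itself included. Let $P_\mu$ be the projector $P_S$ for the union $S$ of all
$S_\nu$ with $\nu$ adjacent to $\mu$. The proof of (\ref{three}) is unchanged, with $Q=P_{S_\mu}$.

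The double commutator $[[P_\mu X_\mu,X_\nu],X_\lambda]$ now vanishes unless $\nu$ is within two steps
of $\mu$, and $\lambda$ within three. A given index occupies a given position in at most $D^5$ such
triples. The norm of each term is at most
$4\|X_\mu\|\|X_\nu\|\|X_\lambda\|\le\frac43(\|X_\mu\|^3+\|X_\nu\|^3+\|X_\lambda\|^3)$, so (\ref{cf})
holds with
\begin{equation}\label{lyap}
\varepsilon\le\frac{4D^5}{\sigma_a^3}\sum_\mu\|X_\mu\|^3 .
\end{equation}
The limit is Gaussian whenever this ratio of Lyapunov type tends to zero. This covers periodic boundary
conditions, lattices of any dimension and bounded connectivity, which are stated in \cite{HMH} without
proof. It also shows that (\ref{var}) can be weakened to $\sigma_a^2/n^{2/3}\to\infty$.

Mixed product states $\rho_1\otimes\dots\otimes\rho_n$ are included as well. Purify each $\rho_\mu$ in
$\mathscr H_\mu\otimes\mathscr H_\mu$ and let $H$ act on the first factors. This changes neither the
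distribution of $H$ nor the norms and supports of its terms. For the maximally mixed state of a spin
system one obtains a Gaussian density of states, as in \cite{KLW}.

The proof also yields a rate. If $F$ and $\Phi$ are the distribution functions of $\mathbb P_a$ and of
the standard normal law, Esseen's inequality \cite[Section XVI.3]{Feller} states that, for every $T>0$,
\[
\sup_z|F(z)-\Phi(z)|\le\frac1\pi\int_{-T}^T\frac{|f(r)-e^{-r^2/2}|}{|r|}\,dr
+\frac{24}{\pi\sqrt{2\pi}\,T}.
\]
With (\ref{cf}) and $T=3/\sqrt\varepsilon$, the right side is at most
$2\sqrt\varepsilon=O(n^{-1/4})$. The theorem of \cite{HMH} asserts no rate. For the optimal one,
$O(n^{-1/2})$, we refer to the cluster expansion proofs \cite{RCA,CBGAS}.

\head{Examples:}
The operator $A$ has a simple meaning for the Ising chain considered in \cite{HMH},
\[
H=-B\sum_{\mu=1}^ns^z_\mu-\frac J2\sum_{\mu=1}^{n-1}s^x_\mu s^x_{\mu+1},\qquad J>0 .
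\]
If all spins point up, then $\sigma_a^2=(n-1)J^2/4$ and the theorem applies. With
$p=\ket{\uparrow}\bra{\uparrow}$ and $s^+=\ket{\uparrow}\bra{\downarrow}$,
\[
A=-\frac1{\sqrt{n-1}}\sum_{\mu=1}^{n-1}p_{\mu-1}\,s^+_\mu s^+_{\mu+1}\,p_{\mu+2}.
\]
Acting on $\ket a$, the operator $Z$ flips one pair of adjacent spins, and $A$ flips an isolated pair
back. This is the identity $AZ\ket a=\ket a$.

The harmonic chain, also discussed in \cite{HMH}, has unbounded terms. It lies outside the theorem as
stated there and here, and we make no claim about it.

\head{Applications:}
The Gaussian decay of the fidelity noted in \cite{HMH} now comes with an explicit error. Put
$r=-\sigma_at$ in (\ref{cf}). Both $|f(r)|$ and $e^{-r^2/2}$ are at most one, so (\ref{var}) and
(\ref{eps}) give
\begin{equation}
\Big|\,\big|\bra ae^{-iHt}\ket a\big|^2-e^{-\sigma_a^2t^2}\Big|
\le\varepsilon\,\sigma_a|t|\le\frac{140\,(2C')^3}{C}\,|t| .
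\end{equation}
The constant is independent of $n$. On the time scale $1/\sigma_a$ of the decay, the error is
therefore $O(n^{-1/2})$.

\medskip
To sum up, a product state is the exact vacuum of a sum $A$ of local operators, and $A$ satisfies the
canonical commutation relation with the normalised energy on that state. Locality makes the next
commutator small, and this alone forces the energy distribution to be asymptotically Gaussian.

\end{document}
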